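\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\oR}{\overline R}
\newcommand{\la}{\lambda}
\newcommand{\n}{\nabla}

\title[The almost Schur inequality in dimension three]{The almost Schur inequality on 3-dimensional manifolds without a curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C20, 58J05}

\begin{document}

\begin{abstract}
We prove that every closed connected Riemannian 3-manifold satisfies
\[
\int_M\Big|Ric-\frac{\oR}{3}g\Big|^2dv\le 9\int_M\Big|Ric-\frac R3g\Big|^2dv+\frac13\int_M\big(R_-^2-a^2\big)_+dv,
\]
with equality only for space forms. Here $a=\max\{2\oR,5\la\}$ if the first eigenvalue $\la$ of $-8\Delta+R$ is nonnegative, and $a=|\oR|$ otherwise. The constants $9$, $\frac13$ and $5$ are optimal. In particular the De Lellis--Topping inequality, which Ge and Wang proved for $R\ge0$, holds when $R\ge-\oR$ and when $R\ge-5\la$. We also show that the positive part of the scalar curvature always satisfies the almost Schur inequality.
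\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are smooth, closed and connected. We write $V$ for the volume, $\overline f$ for the average of a function $f$, $f_\pm=\max\{\pm f,0\}$, and $E$ for the trace-free Ricci tensor. Schur's lemma has the following quantitative form, which was also found by Andrews.

\medskip
\noindent{\bf Theorem A.} (De Lellis--Topping \cite{DT}) {\it If $n\ge3$ and $(M^n,g)$ has $Ric\ge0$, then
\[
\int_M\Big|Ric-\frac{\oR}{n}g\Big|^2dv\le\frac{n^2}{(n-2)^2}\int_M|E|^2dv .
\]
The constant is optimal, already for metrics near the round metric.}
\medskip

Ge and Wang replaced the Ricci curvature in the hypothesis by the scalar curvature, first for $n=4$ \cite{GW4} and then, by means of a fully nonlinear conformal flow, for $n=3$.

\medskip
\noindent{\bf Theorem B.} (Ge--Wang \cite{GW}) {\it If $(M^3,g)$ has $R\ge0$, then
\begin{equation}\label{DT}
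\int_M\Big|Ric-\frac{\oR}{3}g\Big|^2dv\le9\int_M|E|^2dv,
\end{equation}
with equality exactly for space forms.}
\medskip

Examples in \cite{DT} show that \eqref{DT} does not hold for all metrics. Ge and Wang conjectured that a nonnegative Yamabe constant is enough \cite[Conjecture 1]{GW}. Cheng \cite{Ch} allowed $Ric\ge-(n-1)K$ in Theorem A, at the price of a larger constant that depends on $K$ and on the spectral gap of the Laplacian. For conformal metrics on $\Sp^3$ with $R>0$, K\"onig and Peteranderl \cite{KP} proved a stability version of \eqref{DT}. Ge, Wang and Wei \cite{GWW} proved stronger inequalities for such metrics, and showed that these fail without the condition $R>0$. Wang and Wei \cite{WW} obtained $\int|E|^2\ge\frac16\oR^2V$ when $\oR>0$ and $M^3$ is not a spherical space form; this bound does not control the oscillation of $R$.

We give a sharp form of \eqref{DT} that holds for every metric. From now on $n=3$. Let $\la=\la(g)$ be the first eigenvalue of the conformal Laplacian $L=-8\Delta+R$. It has the sign of the Yamabe constant. Moreover $\min R\le\la\le\oR$, and $\la=\oR$ only if $R$ is constant. Put
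\[
a(g):=\begin{cases}\max\{2\oR,\,5\la\}&\text{if }\la\ge0,\\ |\oR|&\text{if }\la<0.\end{cases}
\]

\begin{thm}\label{thm1}
Every closed connected Riemannian manifold $(M^3,g)$ satisfies
\begin{equation}\label{main}
\int_M\Big|Ric-\frac{\oR}{3}g\Big|^2dv\le9\int_M|E|^2dv+\frac13\int_M\big(R_-^2-a(g)^2\big)_+dv .
\end{equation}
Equality holds if and only if $g$ has constant sectional curvature.
\end{thm}

The last integral vanishes when $R\ge-a(g)$. Since $R\ge-5\la$ forces $\la\ge0$, we obtain three conditions, each weaker than the one in Theorem B.

\begin{cor}\label{cor1}
Inequality \eqref{DT} holds, with equality exactly for space forms, under any one of the following conditions:
\begin{itemize}
\item[(i)] $R\ge-5\la$;
\item[(ii)] $R\ge-2\oR$ and the Yamabe constant is nonnegative;
\item[(iii)] $R\ge-\oR$.
\end{itemize}
\end{cor}

The constant $9$ in \eqref{main} is optimal by Theorem A. So are the constants $5$ and $\frac13$.

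\begin{thm}\label{thm2}
\begin{itemize}
\item[(1)] For every $c>5$ there is a metric on $\Sp^3$, conformal to the round one, which satisfies $R\ge-c\la$ and violates \eqref{DT}.
\item[(2)] For every $C>0$ and $c<\frac13$ there is a closed $(M^3,g)$ with
\[
\int_M\Big|Ric-\frac{\oR}{3}g\Big|^2dv>C\int_M|E|^2dv+c\int_MR_-^2dv .
\]
\item[(3)] For every $c>3$ there is a closed $(M^3,g)$, with Yamabe constant of any prescribed sign, which satisfies $R\ge-c\oR$ and violates \eqref{DT}.
\end{itemize}
\end{thm}

Thus Conjecture 1 of \cite{GW} is false, and Corollary \ref{cor1}(i) is a sharp substitute for it. We do not determine the best constants in (ii) and (iii). By Theorem \ref{thm2}(3) they lie in $[2,3]$ and $[1,3]$ respectively.

Inequality \eqref{DT} is equivalent to $\int(R-\oR)^2\le24\int|E|^2$. If $R$ is replaced by its positive part, neither a hypothesis nor an error term is needed.

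\begin{thm}\label{thm3}
Every closed connected Riemannian manifold $(M^3,g)$ satisfies
\begin{equation}\label{plus}
\int_MR_+^2dv\le24\int_M|E|^2dv+\la_+^2V,
\end{equation}
and consequently
\begin{equation}\label{plus2}
\int_M\big(R_+-\overline{R_+}\big)^2dv\le24\int_M|E|^2dv .
\end{equation}
If $\int R_+^2>24\int|E|^2$, then $M$ is diffeomorphic to a spherical space form.
\end{thm}

Even for $R\ge0$, \eqref{plus} improves Theorem B, because $\oR$ is replaced by $\la$. The last assertion removes the hypothesis $R>0$ from the following theorem, to which we reduce it.

\medskip
\noindent{\bf Theorem C.} (Ge--Lin--Wang \cite{GLW}, Catino--Djadli \cite{CD}) {\it If $(M^3,g)$ has $R>0$ and $\int R^2>24\int|E|^2$, then $M$ is diffeomorphic to a spherical space form.}
\medskip

As in \cite{GLW,GW}, we follow the total $\sigma_2$-curvature along a conformal deformation. Our deformation, however, comes from a family of semilinear elliptic equations, and Theorem B is not used. These equations are penalized obstacle problems: the metric only grows, and it grows essentially where its scalar curvature has a prescribed bounded value. The exponential penalty is borrowed from Berman's approximation of envelopes in K\"ahler geometry \cite{Be}. The constant $5$ comes from the convexity of the solution in the parameter.

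Section 2 constructs the deformation, and Section 3 derives integral estimates from it. Theorems \ref{thm1} and \ref{thm3} are proved in Section 4, and Theorem \ref{thm2} in Section 5. Section 6 lists what remains open.

\section{A functional and a conformal deformation}

Let $S=Ric-\frac R4g$ be the Schouten tensor, and let $\sigma_k(g)$ be the $k$-th elementary symmetric function of its eigenvalues. Define
\[
\F(g):=48\int_M\sigma_2(g)\,dv=\int_M\big(R^2-24|E|^2\big)dv .
\]
Since $|Ric-\frac{\oR}3g|^2=|E|^2+\frac13(R-\oR)^2$, inequality \eqref{DT} says that $\F(g)\le\oR^2V$, as observed in \cite{GW4}. In the same way, \eqref{main} is equivalent to
\begin{equation}\label{mainF}
\F(g)\le\oR^2V+\int_M\big(R_-^2-a(g)^2\big)_+dv .
\end{equation}
We need Viaclovsky's variational formula \cite{V}. A dot denotes $\partial_t$.

\begin{lem}\label{lem1}
If $g_t=e^{2z_t}g$ is a smooth family of metrics, then
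\[
\frac d{dt}\F(g_t)=-\int_M\big(R(g_t)^2-24|E(g_t)|_{g_t}^2\big)\,\dot z_t\,dv(g_t).
\]
\end{lem}

\begin{proof}
With all quantities taken with respect to $g_t$, we have $\dot S=-\n^2\dot z$. Hence the derivative of $\sigma_2\,dv$ is $-(\dot z\sigma_2+\langle\sigma_1g_t-S,\n^2\dot z\rangle)dv$. The tensor $\sigma_1g_t-S=\frac R2g_t-Ric$ is divergence free, so the second term integrates to zero.
\end{proof}

Write $\la_1(L+h)$ for the first eigenvalue of $L+h$. We call a pair of smooth functions $(h_0,h_1)$ {\it admissible} if
\[
\la_1(L+h_0)=0,\qquad k:=h_1-h_0>0,\qquad q:=R+h_1>0 .
\]
Given such a pair, set $h_t=h_0+tk$. For $N\ge2$ and $t\in(0,1]$ consider the equation
\begin{equation}\label{eq}
-4\Delta z-2|\n z|^2+R+h_t=qe^{-Nz}.
\end{equation}
In terms of $w=e^{z/2}$ it reads $(L+h_t)w=qw^{1-2N}$. Geometrically it says that the metric $g_t=e^{2z}g$ has scalar curvature
\begin{equation}\label{scal}
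R(g_t)=e^{-2z}\big(qe^{-Nz}-h_t\big).
\end{equation}

\begin{lem}\label{lem2}
Equation \eqref{eq} has a unique solution $z(\cdot,t)$, and $z$ is smooth on $M\times(0,1]$. It satisfies
\[
z(\cdot,1)=0,\qquad\dot z\le0,\qquad\ddot z\ge0 .
\]
In particular $z\ge0$. For fixed $N$, the function $z+\frac1N\log t$ is bounded.
\end{lem}

\begin{proof}
Let $\varphi>0$ solve $(L+h_0)\varphi=0$. For a constant $c>0$, the function $w=c\varphi$ is a supersolution if $tk(c\varphi)^{2N}\ge q$, and a subsolution if $tk(c\varphi)^{2N}\le q$. So there are constants $0<c_-<c_+$, independent of $t$, and a smooth solution with
\[
c_-t^{-1/(2N)}\varphi\le w\le c_+t^{-1/(2N)}\varphi .
\]
If $z_1,z_2$ solve \eqref{eq}, then $e^{-Nz_1}\ge e^{-Nz_2}$ at a maximum point of $z_1-z_2$. Hence $z_1\le z_2$, which gives uniqueness. In particular $z=0$ for $t=1$.

The linearization of \eqref{eq} is
\[
\mathcal L=-4\Delta-4\langle\n z,\n\,\cdot\,\rangle+Nqe^{-Nz}.
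\]
Its zeroth order coefficient is positive, so it is invertible and obeys the maximum principle. The implicit function theorem gives smoothness in $t$. Differentiating \eqref{eq} twice in $t$, we find
\[
\mathcal L\dot z=-k<0,\qquad\mathcal L\ddot z=4|\n\dot z|^2+N^2qe^{-Nz}\dot z^2\ge0 .
\]
Therefore $\dot z\le0$ and $\ddot z\ge0$.
\end{proof}

\section{Integral estimates}

In this section $dv=dv(g)$.

\begin{pro}\label{pro1}
Let $(h_0,h_1)$ be admissible. There is a constant $C$, independent of $N$ and of $\tau\in(0,1)$, such that
\begin{align}
\F(g)&\le\F(g_\tau)+\int_M\int_\tau^1h_t^2\,\partial_t(e^{-z})\,dt\,dv+\frac CN,\label{A}\\
\F(g)&\le\int_Mh_0^2\,dv+\int_M\int_0^12kh_t(1-e^{-z})\,dt\,dv+\frac CN,\label{B}
\end{align}
and
\begin{equation}\label{C}
\int_M\int_0^1k(e^z-1)\,dt\,dv\le\int_M(R+h_0)\,dv+\frac CN .
\end{equation}
If moreover $|h_0|\le h_1$, then
\begin{equation}\label{D}
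\F(g)\le\int_Mh_1^2\,dv .
\end{equation}
\end{pro}

\begin{proof}
Put $p=qe^{-Nz}-h_t$. Since $z\ge0$, we have $p^2\le h_t^2+C_0e^{-Nz}$ with $C_0$ independent of $N$ and $t$. Since $\dot z\le0$, the term containing $E$ in Lemma \ref{lem1} is nonpositive. So \eqref{scal} gives
\[
\frac d{dt}\F(g_t)\le\int_Mp^2e^{-z}(-\dot z)\,dv\le\int_M\big(h_t^2+C_0e^{-Nz}\big)\partial_t(e^{-z})\,dv .
\]
At each point of $M$ we have $\int_\tau^1e^{-Nz}\partial_t(e^{-z})dt\le\frac1{N+1}$. As $g_1=g$, this proves \eqref{A}.

Now fix $N$ and let $\tau\to0$. By Lemma \ref{lem2}, $e^{-z(\cdot,\tau)}\to0$ uniformly. Hence
\[
\F(g_\tau)\le\int_Mp^2e^{-z(\cdot,\tau)}dv\longrightarrow0,
\]
and $\partial_t(e^{-z})dt$ is a probability measure on $(0,1]$ at each point of $M$. We obtain
\[
\F(g)\le\int_M\int_0^1h_t^2\,\partial_t(e^{-z})\,dt\,dv+\frac CN .
\]
An integration by parts in $t$ gives \eqref{B}. If $|h_0|\le h_1$, then $h_t^2\le h_1^2$, and $N\to\infty$ gives \eqref{D}.

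To prove \eqref{C}, let $w=e^{z/2}$ and $Q(t)=\int_Mw(L+h_0)w\,dv$. Then $Q\ge0$, $Q(1)=\int_M(R+h_0)dv$, and
\[
\dot Q=2\int_M\dot w\,(L+h_0)w\,dv=\int_M\big(tk-qe^{-Nz}\big)\big(-\partial_te^z\big)dv .
\]
At each point of $M$,
\[
\int_\tau^1e^{-Nz}(-\partial_te^z)\,dt\le\frac1{N-1},\qquad
\int_\tau^1t\,(-\partial_te^z)\,dt\ge\int_\tau^1(e^z-1)\,dt,
\]
where the second inequality follows by integrating by parts. We insert these bounds into $Q(1)\ge\int_\tau^1\dot Q\,dt$ and let $\tau\to0$.
\end{proof}

Convexity in $t$ allows us to compare the integrands of \eqref{B} and \eqref{C} at each point of $M$.

\begin{lem}\label{lem3}
Let $\la\ge0$, $b>0$ and $b\ge6\la$. Let $z:(0,1]\to[0,\infty)$ be convex with $z(1)=0$, and suppose that $m:=b\int_0^1(e^z-1)dt$ is finite. Then
\[
2b\int_0^1(tb-\la)(1-e^{-z})\,dt\le2\la m+b(b-6\la)\Big[1-\Big(1+\frac mb\Big)^{-2/3}\Big].
\]
\end{lem}

\begin{proof}
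Put $Z=\int_0^1z\,dt$ and $I=\int_0^12t(1-e^{-z})dt$. By convexity, $\psi(t)=z(t)/(1-t)$ is nonincreasing. Since $\int_0^1(3t-1)(1-t)dt=0$, we have
\[
\int_0^1(3t-1)z\,dt=\int_0^1(3t-1)(1-t)\big(\psi(t)-\psi(\tfrac13)\big)dt\le0 .
\]
Thus $I\le\int_0^12tz\,dt\le\frac23Z$. We apply Jensen's inequality twice, first to the measure $2t\,dt$ and then to $dt$:
\begin{equation}\label{J}
I\le1-e^{-2Z/3}\le1-\Big(1+\frac mb\Big)^{-2/3}.
\end{equation}
Next, $(e^z-1)+(1-e^{-z})\ge2z$ gives
\[
\int_0^1(1-e^{-z})\,dt\ge2Z-\frac mb\ge3I-\frac mb .
\]
So the left side in the lemma is at most $b(b-6\la)I+2\la m$, and \eqref{J} finishes the proof.
\end{proof}

\begin{pro}\label{pro2}
Assume $\la\ge0$. Let $a>0$ be a number with $a\ge5\la$, and put $d=\oR-\la$ and $b_0=a+\la$. Then
\begin{equation}\label{E}
\begin{aligned}
\F(g)\le{}&\Big\{\la^2+2\la d+b_0(b_0-6\la)\Big[1-\Big(1+\frac d{b_0}\Big)^{-2/3}\Big]\Big\}V\\
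&+\int_M(R_-^2-a^2)_+\,dv .
\end{aligned}
\end{equation}
\end{pro}

\begin{proof}
Take $h_0=-\la$ and any smooth $h_1>\max\{R_-,a\}$. This pair is admissible. Here $k=b:=h_1+\la>b_0\ge6\la$ and $h_t=tb-\la$. Let
\[
m(x)=b(x)\int_0^1\big(e^{z(x,t)}-1\big)dt .
\]
By \eqref{C}, $\overline m\le d+C/(NV)$. By \eqref{B} and Lemmas \ref{lem2} and \ref{lem3},
\[
\F(g)\le\la^2V+\int_M\Big\{2\la m+b(b-6\la)\Big[1-\Big(1+\frac mb\Big)^{-2/3}\Big]\Big\}dv+\frac CN .
\]
For fixed $m\ge0$, the function $b\mapsto b(b-6\la)(1+m/b)^{-2/3}$ is nondecreasing for $b\ge b_0$. Moreover
\[
b(b-6\la)-b_0(b_0-6\la)=h_1^2-a^2-4\la(h_1-a)\le h_1^2-a^2 .
\]
Hence the integrand is at most $\Phi(m)+h_1^2-a^2$, where
\[
\Phi(m)=2\la m+b_0(b_0-6\la)\Big[1-\Big(1+\frac m{b_0}\Big)^{-2/3}\Big].
\]
The function $\Phi$ is concave and nondecreasing. Jensen's inequality on $M$ and $N\to\infty$ give
\[
\F(g)\le\big(\la^2+\Phi(d)\big)V+\int_M(h_1^2-a^2)\,dv .
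\]
Finally we let $h_1$ tend uniformly to $\max\{R_-,a\}$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $h_1>\max\{R_-,\la_+\}$ be smooth. If $\la\ge0$, take $h_0=-\la$. If $\la<0$, then $\la_1(L)<0<\la_1(L+h_1)$. So there is $\theta\in(0,1)$ with $\la_1(L+\theta h_1)=0$, and we take $h_0=\theta h_1$. In both cases the pair is admissible and $|h_0|\le h_1$. Letting $h_1$ tend to $\max\{R_-,\la_+\}$ in \eqref{D}, we obtain
\begin{equation}\label{G}
\F(g)\le\int_M\max\{R_-,\la_+\}^2dv\le\int_MR_-^2dv+\la_+^2V .
\end{equation}
This is \eqref{plus}. Since $0\le\la_+\le\overline{R_+}$, inequality \eqref{plus2} follows.

Suppose now that $\int R_+^2>24\int|E|^2$, that is, $\F(g)>\int R_-^2$. By \eqref{G}, $\la>0$. Choose $\varepsilon\in(0,\la)$ and a smooth $h_1>\max\{R_-,\varepsilon\}$ with $\int h_1^2<\F(g)$. By continuity there is $s>0$ such that $h_0=-\varepsilon-s(h_1+\varepsilon)$ satisfies $\la_1(L+h_0)=0$. The pair $(h_0,h_1)$ is admissible.

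For $\tau=s/(1+s)$ we have $h_\tau=-\varepsilon$, and $|h_t|\le h_1$ for $t\in[\tau,1]$. By \eqref{scal}, $R(g_\tau)>0$. By \eqref{A},
\[
\F(g_\tau)\ge\F(g)-\int_Mh_1^2dv-\frac CN>0
\]
for large $N$. So Theorem C applies to $g_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $R$ is constant, then $a(g)\ge|R|$, and \eqref{main} reads $\int|E|^2\le9\int|E|^2$. Equality then means $E=0$, which in dimension three means constant sectional curvature. It remains to prove that \eqref{mainF} holds strictly when $R$ is not constant. In that case $d=\oR-\la>0$.

\medskip
\noindent{\it Case 1: $\la\ge0$.} We apply Proposition \ref{pro2} with $a=a(g)>0$. Since $\oR^2=\la^2+2\la d+d^2$, it suffices to show that
\[
T:=b_0(b_0-6\la)\Big[1-\Big(1+\frac d{b_0}\Big)^{-2/3}\Big]<d^2 .
\]
If $a=5\la$, then $T=0$. Otherwise $a=2\oR>5\la$, so $b_0=2d+3\la>6\la$. From $(1+x)^{2/3}<1+\frac23x$ for $x>0$ we get
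\[
T<b_0(b_0-6\la)\frac{2d}{3b_0+2d}=(4d^2-9\la^2)\frac{2d}{8d+9\la}\le d^2 .
\]

\noindent{\it Case 2: $\la<0$.} By \eqref{G},
\[
\F(g)\le\int_MR_-^2dv\le\oR^2V+\int_M\big(R_-^2-\oR^2\big)_+dv,
\]
which is \eqref{mainF}. Suppose that the first inequality is an equality. The sign of $\la$ is a conformal invariant. So, by \eqref{G}, $g$ maximizes $\F-\int R_-^2$ in its conformal class.

The open set $\Omega=\{R<0\}$ is nonempty, because $\min R\le\la<0$. Let $\phi\in C_c^\infty(\Omega)$ and consider $e^{2t\phi}g$. For small $|t|$ its scalar curvature is negative on the support of $\phi$, and $\dot R=-2\phi R-4\Delta\phi$ at $t=0$. Lemma \ref{lem1} gives
\[
0=-\int_M\phi\big(R^2-24|E|^2\big)dv+\int_M\big(\phi R^2+8R\Delta\phi\big)dv .
\]
Hence $\Delta R=-3|E|^2\le0$ in $\Omega$. Since $R$ attains its minimum in $\Omega$ and $M$ is connected, the strong maximum principle shows that $R$ is constant. This is a contradiction.
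\end{proof}

\section{Examples and proof of Theorem \ref{thm2}}

\begin{proof}[Proof of (1)]
Choose $B>3$ with $12B-6<6c$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, nonincreasing, compactly supported and equal to $1$ near $0$. Taking $\zeta$ close to the characteristic function of $[0,1]$, we may assume that
\begin{equation}\label{zeta}
\int_0^\infty r^4\zeta^2(B\zeta-3)\,dr>0 .
\end{equation}
Regard $\chi(r)=B\int_r^\infty s\zeta(s)ds$ as a radial function on $\R^3$. Then
\[
\chi'=-Br\zeta,\qquad\Delta\chi=-B(3\zeta+r\zeta')\ge-3B,\qquad\sigma_2(\n^2\chi)=r^{-2}(r\chi'^2)' .
\]
Let $g_*$ be the unit round metric on $\Sp^3$, $V_*$ its volume, and $\rho$ the distance from a point. For small $\delta>0$ put
\[
\phi=\delta^2\chi(\rho/\delta),\qquad v=1+\phi,\qquad g=v^{-2}g_* .
\]
The function $\phi$ is supported in a ball of volume $O(\delta^3)$, and $|\n^j\phi|=O(\delta^{2-j})$ for $j=0,1,2$. In the rest of this proof, derivatives and integrals refer to $g_*$.

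We have
\[
R=6v^2+4v\Delta v-6|\n v|^2\ge6-12B-O(\delta^2).
\]
By conformal covariance, $\la(g)=\inf_w\int(8|\n w|^2+6w^2)/\int v^{-2}w^2$, which tends to $6$ as $\delta\to0$. So $R\ge-c\la(g)$ for small $\delta$.

Set $A=\int\phi$, $D=\int|\n\phi|^2$ and $K=\int\phi\,\sigma_2(\n^2\phi)$. Then $A=O(\delta^5)$ and
\[
D=4\pi B^2\delta^5\int_0^\infty r^4\zeta^2dr+O(\delta^7),\qquad K=4\pi B^3\delta^5\int_0^\infty r^4\zeta^3dr+O(\delta^7).
\]
Up to errors $O(\delta^7)$,
\[
V=V_*-3A,\qquad\oR V=\int\big(6v^{-1}+2v^{-3}|\n v|^2\big)=6(V_*-A)+2D,
\]
and therefore $\oR^2V=36(V_*+A)+24D+O(\delta^7)$.

The Schouten tensor $S_t$ of $(1+t\phi)^{-2}g_*$ equals $\frac12g_*+t\n^2\phi+O(\delta^2)$. Applying Lemma \ref{lem1} to this family, we find
\begin{align*}
\F(g)&=36V_*+48\int_0^1\!\!\int\phi\,\sigma_2(g_*^{-1}S_t)\,dt\\
&=36V_*+48\int_0^1\!\!\int\phi\Big(\frac34+t\Delta\phi+t^2\sigma_2(\n^2\phi)\Big)dt+O(\delta^7)\\
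&=36(V_*+A)-24D+16K+O(\delta^7).
\end{align*}
Thus
\[
\F(g)-\oR^2V=64\pi B^2\delta^5\int_0^\infty r^4\zeta^2(B\zeta-3)\,dr+O(\delta^7).
\]
By \eqref{zeta} this is positive for small $\delta$, so \eqref{DT} fails.
\end{proof}

\begin{proof}[Proof of (2)]
Let $(X,g_X)$ be a closed hyperbolic 3-manifold with $b_1>0$ (see \cite{Mi}), and let $\theta:X\to\R/\Z$ be a smooth map that is surjective on fundamental groups. On the associated $j$-fold cyclic cover $X_j$ there is a map $\theta_j:X_j\to\R/\Z$ such that $j\theta_j$ is the pullback of $\theta$. Its first and second derivatives are $O(1/j)$. The deck transformations shift $\theta_j$ by the multiples of $1/j$, so $\theta_j$ becomes uniformly distributed as $j\to\infty$.

For a smooth $f>0$ on $\R/\Z$, consider the metric $f(\theta_j)^{-2}g_X$ on $X_j$. It has $R=-6f(\theta_j)^2+O(1/j)$ and $|E|=O(1/j)$. After division by the hyperbolic volume of $X_j$,
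\[
\int|E|^2\to0,\qquad\int R_-^2\to36\int_0^1f,\qquad\int(R-\oR)^2\to36(1-\gamma)\int_0^1f,
\]
where $\gamma=(\int_0^1f^{-1})^2/(\int_0^1f\int_0^1f^{-3})$. If $f$ approximates the function equal to $1$ on one half of the circle and to $\varepsilon$ on the other half, then $\gamma=O(\varepsilon)$. So we may choose $f$ with $\frac13(1-\gamma)>c$. Since $|Ric-\frac{\oR}3g|^2\ge\frac13(R-\oR)^2$, the claim holds for large $j$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\eta:[-\ell,\ell]\to[0,1]$ be smooth, even, nonincreasing in $|r|$, equal to $1$ for $|r|\le\ell-1/\ell$, and zero near $\pm\ell$. Put $H=\eta\tanh(3r/2)$ and $f=\exp\int_0^rH$. Both are smooth on the circle $\R/2\ell\Z$. Let $(\Sigma,g_\Sigma)$ be a closed surface of constant curvature $\kappa$, and set $g=dr^2+f^2g_\Sigma$. This metric is conformal to a product of $\Sigma$ with a circle, so its Yamabe constant has the sign of $\kappa$.

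First let $\kappa=0$. Since $H'\le\frac32\cosh^{-2}(3r/2)$, we have
\[
R=-4H'-6H^2\ge-6,\qquad|E|^2=\frac23H'^2 .
\]
Integrating by parts against $f^2dr$, we obtain
\[
\oR=2\,\overline{H^2},\qquad\frac{\F(g)}V=\overline{48H^2H'+36H^4}=4\,\overline{H^4}.
\]
As $H^2$ is not constant, $\F(g)>\oR^2V$. Moreover $\oR\to2$ as $\ell\to\infty$. So for large $\ell$ we have $R>-c\oR$, and \eqref{DT} fails. For this $\ell$, both strict inequalities persist when $|\kappa|$ is small.
\end{proof}

\section{Problems and conjectures}

Corollary \ref{cor1} and Theorem \ref{thm2}(3) leave a gap when the lower bound for $R$ is expressed through $\oR$ alone. The last example approximates a doubled hyperbolic cusp, and we expect it to be the worst case.

\medskip
\noindent{\it Conjecture. Inequality \eqref{DT} holds on every closed 3-manifold with $R\ge-3\oR$.}
\medskip

Our argument discards the term $|E(g_t)|^2$ in Lemma \ref{lem1}. A proof of the conjecture would probably have to use it.

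Let $Y=\inf_{\tilde g\in[g]}vol(\tilde g)^{-1/3}\int R(\tilde g)\,dv(\tilde g)$ be the Yamabe constant. Then $Y_+^2V^{-1/3}\le\la_+^2V$. In dimension four, Gursky's argument \cite{Gu} bounds $\int(R^2-12|E|^2)$ by the square of the Yamabe constant. This suggests the following question, which we have not been able to answer.

\medskip
\noindent{\it Problem. Can $\la_+^2V$ be replaced by $Y_+^2V^{-1/3}$ in \eqref{plus}?}

\end{document}
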